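\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\re{\operatorname{Re}}
\def\supp{\operatorname{Supp}}
\def\ran{\operatorname{Ran}}
\def\la{\langle}
\def\ra{\rangle}
\def\cB{\mathcal B}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\tH{\widetilde H}
\def\one{\mathbf 1_r}

\begin{document}

\title[Born-Oppenheimer reduction for resonances]{A short proof of the Born-Oppenheimer reduction for diatomic molecular resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martinez and Sordoni reduced the resonance problem of a diatomic Coulomb molecule to an effective nuclear Hamiltonian. This operator is pseudodifferential up to a semibounded term localised near the collision of the nuclei, and it keeps this form under exponential weights. We give a short proof of their theorem. It uses one Schur complement, and one explicit family of changes of variables under which the whole Coulomb Hamiltonian varies smoothly. It needs no gluing of Grushin problems and no calculus of operator-valued symbols. It also improves the remainder from $\cO(h^\infty)$ to $\cO(e^{-\varepsilon/h})$.
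\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the effective Hamiltonian that governs the resonances of a diatomic molecule with heavy nuclei.

The idea of eliminating the electrons is due to Born and Oppenheimer \cite{BoOp}. For bound states with Coulomb interactions, it was made rigorous in \cite{CDS} (diatomic molecules, lowest orders), \cite{Ha} (all orders) and \cite{KMSW} (exact reduction, any number of nuclei); see \cite{Je} for a survey. The main obstacle is that the singularities of the potential move with the nuclei. In \cite{KMSW} they are frozen, locally in the nuclear variable, by changes of variables going back to Hunziker \cite{Hu}, and the local constructions are then patched. The memoir \cite{MaSo} developed this procedure into a twisted pseudodifferential calculus.

For resonances, the reduction was carried out in \cite{MaMe} after smoothing the repulsion of the nuclei. Martinez and Sordoni \cite[Theorem 4.1]{MS} then treated the true Hamiltonian (see also \cite{BMB}). Their proof glues the Grushin problems of two auxiliary Hamiltonians. The resulting formula is analysed term by term, with the charts and the electronic basis of \cite{MaMe} and the calculus of \cite{MaSo}.

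Here we prove their theorem without using any result of these papers. We rely on two observations. First, the repulsion of the nuclei has a favourable sign, so a single coercivity estimate gives the reduced resolvent of the true Hamiltonian, and there is nothing to glue.

Second, the singularities need not be frozen. By the criterion of Beals \cite{Be}, in the form given to it by Cordes \cite{Co}, an operator is pseudodifferential as soon as it varies smoothly under \emph{small} translations of phase space. We lift these translations to the molecule by one global formula, \eqref{Phi}. It is a map of Hunziker's type, but centred at the current position of the nuclei instead of a reference position, and it fixes the collision set. The whole Hamiltonian varies smoothly under it. The twisted calculus is then replaced by the fact that products and inverses of smooth families of operators are smooth. The only result on pseudodifferential operators that we use is the scalar theorem of Beals.

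Section \ref{sect2} fixes the setting. In Section \ref{sect3} we define the lifted translations and construct the electronic basis. Section \ref{sect4} contains the coercivity estimate, and Section \ref{sect5} the main result (Theorem \ref{main}). Section \ref{sect6}, which the proof does not use, matches our statement with that of \cite{MS} and records the few places where the latter has to be interpreted or corrected.

\section{The diatomic Hamiltonian}
\label{sect2}

\subsection{Model and distortion}

The nuclei are at $\pm x\in\R^3$ and the electrons at $y_1,\dots,y_p\in\R^3$. On $L^2(\R^{3+3p})$, with domain $H^2$, let
$$
H=-h^2\Delta_x+H_{\rm el}(x),\qquad H_{\rm el}(x)=\tH(x)+\frac{\alpha}{|x|},
$$
$$
\tH(x)=-\Delta_y+\sum_j\Big(\frac{\alpha_j^+}{|y_j+x|}+\frac{\alpha_j^-}{|y_j-x|}\Big)+\sum_{j\ne k}\frac{\alpha_{jk}}{|y_j-y_k|},
$$
with real coefficients and $\alpha>0$. Every Coulomb term, including $\alpha/|x|$, is a multiple of $|q-q'|^{-1}$, where $q,q'$ are two of the points $x,-x,y_1,\dots,y_p$.

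Let $\omega(q)=\omega_0(|q|)q$, with $\omega_0$ smooth, real, equal to $0$ near $0$ and to $1$ near infinity. Set $F(q)=q+\mu\omega(q)$. For small real $\mu$, let $U_\mu$ be the unitary operator induced by applying $F$ to each of $x,y_1,\dots,y_p$. Then
$$
H_\mu:=U_\mu HU_\mu^{-1}=K+Q(x),\qquad Q(x)=\tH_\mu(x)+\frac{\alpha}{|F(x)|}.
$$
Here $K$ is a semiclassical differential operator in $x$, with $C_b^\infty$ coefficients and principal symbol $((I+\mu\,{}^td\omega(x))^{-1}\xi)^2$. Each Coulomb term has become a multiple of $|F(q)-F(q')|^{-1}$. With $|v|:=(v\cdot v)^{1/2}$, these expressions extend holomorphically to small complex $\mu$, and $\tH_\mu(x)^*=\tH_{\bar\mu}(x)$. For $\mu=i\mu'$ with $\mu'>0$, the set $\Gamma(H)$ of resonances revealed by the distortion consists of the $z\in\sigma_{disc}(H_\mu)$ such that $\re z>\inf\sigma_{ess}(H)$.

We have $|F(q)-F(q')|=(1+\cO(|\mu|))|q-q'|$, and Hardy's inequality $\||q|^{-1}u\|\le2\|\nabla u\|$ holds in $\R^3$. Hence, uniformly in $x$, the graph norm of $\tH(x)$ is equivalent to the $H^2$ norm, and $\tH_\mu-\tH=\cO(|\mu|):H^2\to L^2$. For the same reasons, with $\cN:=1-\Delta_y+|x|^{-1}$ and some $c_1,C_1>0$,
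\begin{equation}
\label{hardy}
H_{\rm el}\ge c_1\cN-C_1,\qquad |\la(Q-H_{\rm el})u,u\ra|\le C_1|\mu|\la\cN u,u\ra .
\end{equation}

\subsection{Spectral assumptions and cut-offs}

Fix $\lambda_0\in\R$. We assume that the spectrum of $\tH(x)$ begins with $N$ eigenvalues $\tilde\lambda_1(x)\le\dots\le\tilde\lambda_N(x)$, and we write $\tilde e(x)$ for the infimum of the remaining spectrum. We assume that, for some $\delta,r_\infty>0$,
\begin{align}
\tilde e(x)&\ge\max\{\lambda_0,\tilde\lambda_N(x)\}+\delta&&(x\in\R^3),\label{gap}\\
|\tilde\lambda_j(x)-\tilde\lambda_k(x)|&\ge\delta&&(j\ne k,\ |x|\ge r_\infty).\label{sep}
\end{align}

By the min-max principle the $\tilde\lambda_k$ are bounded. They can thus be enclosed by a circle $\gamma(x)$ of bounded radius, at distance at least $\delta/2$ from $\sigma(\tH(x))$. For small $\mu$, the projection
$$
\Pi_\mu(x)=\frac1{2\pi i}\oint_{\gamma(x)}(\zeta-\tH_\mu(x))^{-1}d\zeta=\Pi_0(x)+\cO(|\mu|)
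$$
is uniformly bounded from $L^2$ to $H^2$, and $\Pi_\mu^*=\Pi_{\bar\mu}$. For $|x|\ge r_\infty$ we define in the same way the rank-one projection $\Pi_{k,\mu}(x)$ attached to $\tilde\lambda_k$.

Set $\lambda_k(x)=\tilde\lambda_k(x)+\alpha/|x|$. The eigenvalues of $Q(x)$ on $\ran\Pi_\mu(x)$ are the $\lambda_k(x+\mu\omega(x))$. For real $\mu$ this holds by unitary equivalence. For complex $\mu$ it defines their continuation, the characteristic polynomial being holomorphic in $\mu$.

Finally, fix any $\delta_0>0$ and set $\nu=\lambda_0+\delta_0$. For small $r>0$, let $\cW_0=\{|x|<2r\}$ and $\cW_1=\{|x|>r\}$. Let $\psi_0,\psi_1\in C^\infty(\R^3;[0,1])$ satisfy
\begin{equation}
\label{cut}
\supp\psi_j\subset\cW_j,\qquad\supp(1-\psi_0)\cap\supp(1-\psi_1)=\emptyset .
\end{equation}
We write $\one$ for the characteristic function of $\{|x|<r\}$.

\section{Translations that preserve the singularities}
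\label{sect3}

Choose an even function $\kappa_0\in C_0^\infty(\{|q|<r/2\};[0,1])$ with $\kappa_0(0)=1$. For small $a\in\R^3$, set
\begin{equation}
\label{Phi}
\begin{gathered}
\kappa(x,q)=\kappa_0(q-x)-\kappa_0(q+x),\qquad\phi_{x,a}(q)=q+\kappa(x,q)\,a,\\
\Phi_a(x,y)=\big(\phi_{x,a}(x),\phi_{x,a}(y_1),\dots,\phi_{x,a}(y_p)\big).
\end{gathered}
\end{equation}
Since $\kappa\in C_b^\infty$, the map $\Phi_a$ is a diffeomorphism. Its first component is $x_a:=x+(1-\kappa_0(2x))a$, which equals $x+a$ for $|x|\ge r/4$. We write $J_a=\prod_j\det d\phi_{x,a}(y_j)$ for its Jacobian in $y$.

The map $\phi=\phi_{x,a}$ is odd. Composition with $\Phi_a$ therefore replaces \emph{each} of the points $q=x,-x,y_1,\dots,y_p$ by $\phi(q)$. Now $F(\phi(q))-F(\phi(q'))=G_a(q-q')$, where the matrix
$$
G_a=\int_0^1d(F\circ\phi)\big(q'+t(q-q')\big)\,dt=I+\cO(|\mu|+|a|)
$$
has bounded $a$-derivatives of all orders. So every Coulomb term satisfies
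\begin{equation}
\label{coulomb}
\frac1{|F(q)-F(q')|}\circ\Phi_a=\frac{c_a(x,y)}{|q-q'|},\qquad|\partial_a^\beta c_a(x,y)|\le C_\beta\ \text{ for all }\beta,
\end{equation}
with $c_a=|G_ae|^{-1}$ and $e=(q-q')/|q-q'|$.

We call a function $w(x,y)$ \emph{$H^m$-regular} if, for every $x$, the map $a\mapsto(w\circ\Phi_a)(x,\cdot)$ is $C^\infty$ from a fixed neighbourhood of $0$ into $H^m(\R^{3p})$, with each derivative (of order $\ge0$) bounded uniformly in $(x,a)$. We write $\la\cdot,\cdot\ra_y$ for the scalar product of $L^2(\R^{3p})$.

The next lemma replaces \cite[Proposition 5.1]{MaMe}. Its scheme (smooth, project, normalise) is that of \cite[Lemma 1.1]{KMSW} and \cite[Lemma 3.1]{MaSo}.

\begin{lemma}
\label{basis}
For small $\mu$, there are functions $w_{k,\mu}(x,y)$, $1\le k\le N$, holomorphic in $\mu$ and smooth for $|x|<r/2$, such that:
\begin{itemize}
\item[(a)] $\la w_{k,\mu},w_{l,\bar\mu}\ra_y=\delta_{kl}$, and $\|w_{k,\mu}(x)\|_{H^2}$ is bounded independently of $x$, $\mu$ and $r$;
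\item[(b)] they span $\ran\Pi_\mu(x)$ for $|x|\ge r$, and $w_{k,\mu}\in\ran\Pi_{k,\mu}(x)$ for large $|x|$;
\item[(c)] $\partial_{x,y}^\beta w_{k,\mu}$ $(|\beta|\le2)$ and $\tH_\mu w_{k,\mu}$ are $L^2$-regular;
\item[(d)] $\la\partial_x^\beta w_{k,\mu},w_{l,\bar\mu}\ra_y$ $(|\beta|\le2)$ and $\psi_1\la\tH_\mu w_{k,\mu},w_{l,\bar\mu}\ra_y$ belong to $C_b^\infty(\R^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\big||q-x|^{-1}-|q-x'|^{-1}\big|\le|x-x'|\,|q-x|^{-1}|q-x'|^{-1}$. By Hardy's inequality, $\tH(x):H^1\to H^{-1}$ is therefore Lipschitz in $x$. Thus $\tilde\lambda_k$, $\tilde e$, $\Pi_0$ and $\Pi_{k,0}$ are uniformly continuous.

On the simply connected set $\{|x|\ge r_\infty\}$, the real normalised eigenfunctions are unique up to sign, by \eqref{sep}. They can thus be chosen continuous, and they are then uniformly continuous. On the ball $\{|x|\le r_\infty\}$, the bundle $\ran\Pi_0$ has a continuous orthonormal basis. On the common sphere, the two bases differ by a map into $U(N)$, which extends to the ball because $\pi_2(U(N))=0$. We obtain an orthonormal basis $(v_k(x))$ of $\ran\Pi_0(x)$ on $\R^3$, uniformly continuous in $L^2$, bounded in $H^2$, and made of eigenfunctions for $|x|\ge r_\infty$.

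Mollifying $v_k$ in $(x,y)$ gives $f_k\in\bigcap_mC_b^\infty(\R^3;H^m(\R^{3p}))$, independent of $r$, with $\sup_x\|f_k-v_k\|_{L^2}$ as small as we please. Take a smooth partition of unity $\chi_0+\chi_1+\chi_2=1$ on $\R^3$, where $\chi_0=1$ on $\{|x|\le r/2\}$, $\supp\chi_0\subset\{|x|<r\}$, $\supp\chi_2\subset\{|x|>r_\infty\}$, and $\chi_2=1$ near infinity. Set
$$
g_{k,\mu}=\chi_0f_k+\chi_1\Pi_\mu f_k+\chi_2\Pi_{k,\mu}f_k ,
$$
and regard $g_\mu(x)=(g_{k,\mu}(x))_k$ as a map $\C^N\to L^2(\R^{3p})$. Since $g_{k,\mu}$ is close to $v_k$, the matrix $Z_\mu=g_{\bar\mu}^*g_\mu=Z_{\bar\mu}^*$ satisfies $\|Z_\mu-I\|\le1/2$. It is diagonal for large $|x|$. Hence $w_\mu:=g_\mu Z_\mu^{-1/2}$ satisfies (a) and (b).

Let $\cV$ be the substitution $y_j\mapsto\phi_{x,a}(y_j)$ on $L^2(\R^{3p})$. By \eqref{coulomb} and Hardy's inequality, $\cV\tH_\mu(x_a)\cV^{-1}:H^2\to L^2$ is smooth in $a$, uniformly in $x$. So is its resolvent on $\gamma(x)$, and therefore so is $\cV\Pi_\mu(x_a)\cV^{-1}:L^2\to H^2$. The same holds for $\Pi_{k,\mu}$. Since $f_k$ is $H^2$-regular, it follows that $g_{k,\mu}$ is $H^2$-regular and that $\tH_\mu g_{k,\mu}$ is $L^2$-regular.

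For $|x|\ge r/4$, the change of variables $(a,y)\mapsto\Phi_a(x,y)$ gives
\begin{gather*}
\la w,w'\ra_y(x+a)=\int(w\,\overline{w'})\circ\Phi_a\;J_a\,dy,\\
(\nabla_{y_j}w)\circ\Phi_a={}^td\phi_{x,a}(y_j)^{-1}\,\nabla_{y_j}(w\circ\Phi_a),\\
(\nabla_xw)\circ\Phi_a=\nabla_a(w\circ\Phi_a)-\sum_j\kappa(x,y_j)\,(\nabla_{y_j}w)\circ\Phi_a .
\end{gather*}
Thus, in this region, scalar products of $L^2$-regular functions are $C_b^\infty$, and the first derivatives of an $H^m$-regular function are $H^{m-1}$-regular. For $|x|<r/2$, $g_{k,\mu}=f_k$ is smooth. We conclude that $Z_\mu^{-1/2}\in C_b^\infty$, and then that (c) and (d) hold.
\end{proof}

\section{Reduction to the nuclear variable}
\label{sect4}

Set
$$
R^-u=\sum_ku_kw_{k,\mu},\quad R^+u=\big(\la u,w_{k,\bar\mu}\ra_y\big)_k,\quad\Pi=R^-R^+,\quad\hat\Pi=1-\Pi .
$$
By Lemma \ref{basis}, the operators $R^\pm$ are bounded in the $L^2$ and $H^2$ norms, $R^+R^-=I$, and $\Pi=\Pi_\mu$ for $|x|\ge r$. So the operator
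\begin{equation}
\label{R}
R:=[Q,\Pi]=\sum_k\Big(\la\cdot,w_{k,\bar\mu}\ra_y\tH_\mu w_{k,\mu}-\la\cdot,\tH_{\bar\mu}w_{k,\bar\mu}\ra_yw_{k,\mu}\Big)
\end{equation}
vanishes for $|x|\ge r$. By (a), the operators $R^\pm$, $R$ and $R^+\tH_\mu R^-$ are bounded in the $L^2$ norms \emph{independently of $r$ and $\mu$}.

Let $\cH^1$ be the space $H^1(\R^{3+3p})$ with the norm
$$
\|u\|_1^2=\|hD_xu\|^2+\la\cN u,u\ra,
$$
and let $\cH^{-1}$ be its dual. By (c), $\Pi$ is bounded on $\cH^1$ uniformly in $h$. For $s\in C_b^\infty(\R^3;\R)$ and any operator $T$, we write $T_s=e^{s/h}Te^{-s/h}$. This conjugation changes $hD_x$ into $hD_x+i\nabla s$.

Write $M:=[H_\mu,\Pi]=R+hM'$, with $M'=h^{-1}[K,\Pi]$. By the Leibniz rule,
\begin{equation}
\label{M}
M'_s=\sum_{|\beta|\le1}n_\beta\,(hD_x)^\beta=\sum_{|\beta|\le1}(hD_x)^\beta\,n'_\beta ,
\end{equation}
where $n_\beta,n_\beta'$ are combinations of the $\partial_x^\gamma\Pi$, $|\gamma|\le2$, with coefficients bounded in $C_b^\infty(\R^3)$. In particular, $M_s'=\cO(1)$ both from $\cH^1$ to $L^2$ and from $L^2$ to $\cH^{-1}$.

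Fix $\ell\ge0$ such that $\tilde\lambda_1+\ell\ge\nu$ on $\R^3$. The operator to be inverted is
\begin{equation}
\label{E}
\begin{aligned}
E:&=\hat\Pi(H_\mu-z)\hat\Pi+\Pi(H_\mu-z+\ell)\Pi\\
&=H_\mu-z+\ell\,\Pi+(2\Pi-1)M .
\end{aligned}
\end{equation}
Given $\eta>0$, we set
$$
m(x)=\min\Big\{\nu,\ \tilde e(x)+\frac\alpha{|x|}\Big\},\qquad\theta(x,z)=m(x)-\re z-\eta .
$$

\begin{proposition}
\label{coercive}
Let $r$ be small enough, let $\eta,S>0$ be arbitrary, and then let $\mu$ be small enough. There is $c>0$ such that, if $|\nabla s|^2\le\min\{\theta(\cdot,z),S\}+\eta/2$ and $h$ is small enough (independently of $z$),
\begin{equation}
\label{coer}
\re\la E_su,u\ra\ge c\|u\|_1^2+\|\one u\|^2\qquad(u\in\cH^1).
\end{equation}
\end{proposition}

\begin{proof}
We first show that, for some $c'>0$ and every $x\ne0$,
\begin{equation}
\label{fibre}
\re\big(Q+\ell\,\Pi+(2\Pi-1)R\big)\ge c'\cN+m(x)-\frac\eta4+\one(x).
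\end{equation}
If $|x|<r$, then by \eqref{hardy} the left-hand side is at least
\begin{equation}
\label{near}
\frac{c_1}2\cN-C\ \ge\ \frac{c_1}4\cN+\frac{c_1}{4|x|}-C,
\end{equation}
with $C$ independent of $r$. This gives \eqref{fibre} when $r$ is small.

If $|x|\ge r$, then $R=0$, and the left-hand side is at least $H_{\rm el}+\ell\,\Pi_0-C|\mu|\cN$. The operator $H_{\rm el}+\ell\,\Pi_0$ is bounded below both by $m(x)$ and by $c_1\cN-C_1$. Hence it is bounded below by $m(x)-t(|\nu|+C_1)+tc_1\cN$, for any $t\in(0,1)$. We obtain \eqref{fibre} by taking $t$ small, and then $\mu$ small.

Next, the leading coefficients of $K$ are $\delta_{jk}+\cO(|\mu|)$, and $|\nabla s|^2\le S+\eta/2$. For small $\mu$, an integration by parts gives
$$
\re\la K_su,u\ra\ge\frac12\|hD_xu\|^2-\Big\la\Big(|\nabla s|^2+\frac\eta4\Big)u,u\Big\ra-\cO(h)\|u\|_1^2 .
$$
The term $h(2\Pi-1)M_s'$ contributes $\cO(h)\|u\|_1^2$. Since $m-\re z-|\nabla s|^2\ge\eta/2$, the sum of these estimates gives \eqref{coer}.
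\end{proof}

By the Lax-Milgram lemma, $E_s:\cH^1\to\cH^{-1}$ is invertible, and
\begin{equation}
\label{inv}
E_s^{-1}=\cO(1):\cH^{-1}\to\cH^1,\qquad\|\one E_s^{-1}\one\|_{L^2\to L^2}\le1 .
\end{equation}
For fixed $h$, $E_s$ is the sum of a uniformly elliptic second-order operator with $C_b^\infty$ coefficients and of an operator bounded from $H^1$ to $L^2$. By elliptic regularity, it is also a bijection from $H^2$ onto $L^2$. It commutes with $\Pi$. Thus $X:=\hat\Pi E^{-1}$ inverts $\hat\Pi(H_\mu-z)\hat\Pi$ on $\ran\hat\Pi$, and vanishes on $\ran\Pi$.

The effective Hamiltonian is the usual Feshbach operator,
\begin{equation}
\label{A}
A(z)=R^+(z-H_\mu+B)R^-:H^2(\R^3)^N\to L^2(\R^3)^N,\qquad B:=-MXM .
\end{equation}
By \eqref{M} and \eqref{inv}, $B_s$ is uniformly bounded on $L^2$, and
\begin{equation}
\label{B}
B_s=-RX_sR+\cO(h).
\end{equation}

The statement in \cite{MS} also involves the reduced resolvent of $H_\mu+c_0(1-\psi_0)$, for a fixed $c_0\ge0$. We denote it by $X^0:=\hat\Pi(E+c_0(1-\psi_0))^{-1}$. It obeys the same bounds as $X$, since adding $c_0(1-\psi_0)$ preserves \eqref{coer}.

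\section{Structure of the effective Hamiltonian}
\label{sect5}

\begin{theorem}
\label{main}
Assume \eqref{gap} and \eqref{sep}. Let $r>0$ be small enough, let $\eta,S>0$ be arbitrary, and let $\mu=i\mu'$ with $\mu'>0$ small enough. Suppose that $z\in\C$ and $s\in C_b^\infty(\R^3;\R)$ satisfy
\begin{equation}
\label{adm}
|\nabla s(x)|^2\le\min\{\theta(x,z),S\}\qquad(x\in\R^3).
\end{equation}
Then, for $h$ small enough,
\begin{equation}
\label{equiv}
z\in\sigma(H_\mu)\iff0\in\sigma(A(z)),
\end{equation}
and $B_s=-RX_s^0R+\cO(h)$. Moreover,
$$
e^{s/h}A(z)e^{-s/h}=\Lambda_s+L_s\psi_0+\Theta_s ,
$$
where the three terms have the following properties.
\begin{itemize}
\item[(i)] $\Lambda_s$ is an $N\times N$ matrix of semiclassical pseudodifferential operators, with principal symbol
$$
\Big(z-\big((I+\mu\,{}^td\omega(x))^{-1}(\xi+i\nabla s(x))\big)^2\Big)I_N-\cM(x).
$$
The matrix $\cM$ is $C_b^\infty$. Its eigenvalues are the $\lambda_k(x+\mu\omega(x))$ outside $\cW_0$, and $\re\cM\ge\lambda_0+\delta_0$ on $\cW_0$.
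\item[(ii)] $L_s=-R^+\big((Q-\lambda_0-\delta_0)(1-\psi_1)+RX_s^0R\big)R^-+\cO(h)$, and $\re L_s\le Ch$.
\item[(iii)] $\Theta_s=\cO(e^{-\varepsilon/h})$ for some $\varepsilon>0$.
\end{itemize}
The remainders are measured in the operator norm of $L^2$. The bounds, and the threshold for $h$, are uniform in $z$.
\end{theorem}

\begin{remark}
\label{res}
For $s=0$, condition \eqref{adm} holds in the half-plane $\re z\le\lambda_0+\min\{\delta,\delta_0\}-\eta$. This is a neighbourhood of $(-\infty,\lambda_0]$ when $\eta$ is small. If $z\notin\sigma_{ess}(H_\mu)$ and $\re z>\inf\sigma_{ess}(H)$, then \eqref{equiv} reads $z\in\Gamma(H)\iff0\in\sigma(A(z))$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Split both $H^2$ and $L^2$ by $u\mapsto(R^+u,\hat\Pi u)$. Then $H_\mu-z$ becomes a block matrix whose entry $\hat\Pi(H_\mu-z)\hat\Pi$ is invertible. Its Schur complement is
$$
R^+(H_\mu-z-H_\mu XH_\mu)R^-=-A(z),
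$$
because $R^+H_\mu X=-R^+MX$ and $XH_\mu R^-=XMR^-$. This proves \eqref{equiv}.

Set $\cB=R^+BR^-$, $\cM=\psi_1R^+QR^-+(1-\psi_1)\nu$, and
\begin{equation}
\label{split}
\begin{aligned}
\Lambda&=z-R^+KR^--\cM+\psi_1\,\cB\,(1-\psi_0),\\
L&=-(1-\psi_1)(R^+QR^--\nu)+\cB,\\
\Theta&=(1-\psi_1)\,\cB\,(1-\psi_0).
\end{aligned}
\end{equation}
By \eqref{cut} we have $(1-\psi_1)\psi_0=1-\psi_1$, and so $A=\Lambda+L\psi_0+\Theta$.

\medskip
\emph{Proof of} (iii). We use the argument of Combes and Thomas \cite{CoTh}. Take a real $\rho\in C_b^\infty$, equal to $1$ on $\supp(1-\psi_1)$ and to $0$ on $\supp(1-\psi_0)$. For small $\varepsilon>0$, Proposition \ref{coercive} applies to the weight $s+\varepsilon\rho$. Hence, for $T=\cB$ or $T=X$,
\begin{equation}
\label{decay}
(1-\psi_1)T_s(1-\psi_0)=e^{-\varepsilon/h}(1-\psi_1)T_{s+\varepsilon\rho}(1-\psi_0)=\cO(e^{-\varepsilon/h}).
\end{equation}
The case $T=\cB$ is (iii).

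\medskip
\emph{Proof of} (ii). Since $R=R(1-\psi_1)$, the resolvent identity and \eqref{decay} give
$$
R(X_s-X_s^0)R=c_0RX_s(1-\psi_0)X_s^0R=\cO(e^{-\varepsilon/h}).
$$
Together with \eqref{B}, this gives the expansions of $B_s$ and $L_s$. Next, $\re R^+QR^-\ge\alpha/(2r)-C_2$ on $\cW_0$. By \eqref{inv} and $R=\one R\one$, we also have
$$
|\la R^+RX_sRR^-u,u\ra|\le C_3\|\one u\|^2 .
$$
The constants $C_2,C_3$ do not depend on $r$, so we may assume that $\alpha/(2r)-C_2\ge\nu+C_3$. The function $1-\psi_1$ is supported in $\cW_0$ and is at least $\one$. Thus \eqref{B} and \eqref{split} give $\re L_s\le Ch$.

\medskip
\emph{Proof of} (i). The same choice of $r$ gives $\re\cM\ge\nu$ on $\cW_0$. Outside $\cW_0$ we have $\psi_1=1$, and $\cM(x)$ is the matrix of $Q(x)$ on $\ran\Pi_\mu(x)$. By Lemma \ref{basis}(a),(d) and the Leibniz rule, $z-R^+K_sR^--\cM$ is a semiclassical differential operator with $C_b^\infty$ coefficients and with the required principal symbol. The proof is therefore completed by the following lemma.
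\end{proof}

\begin{lemma}
\label{pdo}
One has $\psi_1\cB_s(1-\psi_0)=h^2\,{\rm Op}^w_h(b_h)$, where the matrix symbol $b_h$ is bounded in $C_b^\infty(\R^6)$ uniformly in $h$.
\end{lemma}

\begin{proof}
We use the semiclassical theorem of Beals (\cite[Proposition 8.3]{DiSj}, \cite[Theorem 8.3]{Zw}): \emph{if a family of operators $T$ on $L^2(\R^n)$ satisfies
$$
\|{\rm ad}_x^\beta\,{\rm ad}_{hD_x}^\gamma T\|=\cO(h^{|\beta|+|\gamma|})\quad\text{for all }\beta,\gamma,
$$
then $T$ is the Weyl quantisation of a symbol bounded in $C_b^\infty(\R^{2n})$ uniformly in $h$.}

Since $R^+M\Pi=0$ and $\psi_1R=R(1-\psi_0)=0$, our operator equals $-h^2T$, with
$$
T=\psi_1R^+M_s'\,E_s^{-1}M_s'R^-(1-\psi_0).
$$
For small $a,b\in\R^3$, set
$$
\cU_{a,b}u=e^{ib\cdot x/h}\,u\circ\Phi_a .
$$
This formula acts on functions of $(x,y)$, and also on functions of $x$ alone. The point $x_a$ does not depend on $y$, and $|x_a|$ is comparable to $|x|$. So the operators $\cU_{a,b}^{\pm1}$ are bounded, uniformly in $h$, on $L^2(\R^3)$, on $L^2(\R^{3+3p})$, on $\cH^1$ and, by duality, on $\cH^{-1}$.

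Call an operator between two of these spaces \emph{regular} if its conjugate by $\cU_{a,b}$ is norm-$C^\infty$ for $(a,b)$ in a fixed neighbourhood of $0$, with each derivative (of order $\ge0$) bounded uniformly in $h$. Sums and products of regular operators are regular. So are uniformly bounded inverses, by the rule $\partial(W^{-1})=-W^{-1}(\partial W)W^{-1}$. The following operators are regular.
\begin{itemize}
\item Multiplication by a $C_b^\infty$ function, on $L^2$.
\item The operators $1$, $hD_x$ and $D_y$, from $\cH^1$ to $L^2$ and from $L^2$ to $\cH^{-1}$. Indeed, by the chain rule their conjugates are combinations of $1$, $hD_x$, $D_y$, with coefficients that are $C_b^\infty$ in $(x,y,a,b)$ uniformly in $h$. (No $D_x$ arises from $D_y$, as $x_a$ does not depend on $y$.)
\item The Coulomb terms of $H_\mu$, from $\cH^1$ to $\cH^{-1}$. This follows from \eqref{coulomb}, since $|q-q'|^{-1}\le C\cN$ as forms.
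\item The maps $u\mapsto uw$ and $u\mapsto\la u,w\ra_y$ between the two $L^2$ spaces, when $w$ is $L^2$-regular. Conjugation replaces $w$ by $w\circ\Phi_a$ in the first map, and by $J_a\,(w\circ\Phi_a)$ in the second.
\end{itemize}

By Lemma \ref{basis}(c) and \eqref{R}, it follows that $R^\pm$, $R$ and $\partial_x^\gamma\Pi$ ($|\gamma|\le2$) are regular in the $L^2$ spaces. By \eqref{M}, $M_s'$ is regular from $\cH^1$ to $L^2$ and from $L^2$ to $\cH^{-1}$. By the second line of \eqref{E}, $E_s$ is regular from $\cH^1$ to $\cH^{-1}$. By \eqref{inv}, $E_s^{-1}$ is regular too. Its bounds are uniform in $z$, because the derivatives in $(a,b)$ annihilate the term $-z$. Hence $T$ is regular.

Finally, $\psi_1$ and $1-\psi_0$ vanish for $|x|\le r$, while $x_a=x+a$ for $|x|\ge r/4$. Therefore, for small $a$,
$$
\cU_{a,b}\,T\,\cU_{a,b}^{-1}=e^{ib\cdot x/h}e^{ia\cdot D_x}\,T\,e^{-ia\cdot D_x}e^{-ib\cdot x/h}.
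$$
The derivative $\partial_b^\beta\partial_a^\gamma$ of the right-hand side at $0$ is $(i/h)^{|\beta|+|\gamma|}{\rm ad}_x^\beta\,{\rm ad}_{hD_x}^\gamma T$. It is $\cO(1)$, so the theorem of Beals applies to each entry of $T$.
\end{proof}

\section{Comparison with the original statement}
\label{sect6}

We use the numbering of the arXiv version of \cite{MS}. Our $r$ is the radius $\delta_1$ of that paper, our $c_0$ is its $\lambda_0+\delta_0+C_0$, and its cut-offs (2.3) satisfy \eqref{cut}.

\begin{remark}[Conventions]
Four points of \cite{MS} are understood here in the way its proof uses them.
\begin{itemize}
\item The equivalence obtained there from Theorem 2.1 is \eqref{equiv}. It characterises $\Gamma(H)$ in the sense of Remark \ref{res}, because $\sigma(H_\mu)$ also contains the bound states and the essential spectrum.
\item The bound $\tilde e>\lambda_0$ is taken uniform in \eqref{gap}, as the last condition of (2.2) there requires.
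\item The operator $X_0$ is printed as $\hat\Pi(P_0-z)^{-1}\hat\Pi$. The inversion formula (2.9) there requires the reduced resolvent, which is our $X^0$.
\item We include the Jacobian factor in $U_\mu$. This does not change $\sigma(H_\mu)$, and it gives the relation $\Pi_\mu^*=\Pi_{\bar\mu}$ on which the definition of $R^+$ relies.
\end{itemize}
\end{remark}

\begin{remark}[The weights]
The condition in \cite{MS} is
$$
|\nabla s|^2\le\min\{\nu,e_\mu(x)\}-\re z-\delta_1/2,
$$
where $e_\mu(x)$ is the infimum of $\re\la\hat\Pi Qu,u\ra_y$ over the unit vectors of $H^2\cap\ran\hat\Pi(x)$. We claim that $\min\{\nu,e_\mu\}\le m+C|\mu|$. Only the case $m(x)<\nu$ needs checking, and then $|x|\ge r$. The spectral subspace of $H_{\rm el}(x)$ for $(-\infty,m(x)+|\mu|]$ has dimension greater than $N$. So it contains a unit vector $u$ with $\Pi u=0$, and \eqref{hardy} gives $e_\mu(x)\le\re\la Qu,u\ra_y\le m(x)+C|\mu|$.

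Thus, for $\eta\le\delta_1/4$ and small $\mu$, every weight allowed in \cite{MS} satisfies $|\nabla s|^2\le\theta$. The bound by $S$ is then automatic for $\re z\ge\nu-S$. In general, it only records that $\mu$ is chosen after a bound for $|\nabla s|$. The same order is needed in the proof of \cite[Lemma 4.3]{MS}, where $\cO(|\mu|)|\nabla s|^2$ is absorbed by $\delta_1/8$.
\end{remark}

\begin{remark}[The effective Hamiltonian is the same]
We use the notation (2.3)--(2.6) of \cite{MS}, in which $M_0=M$. Let $v=\Pi v\in H^2$ and $u=v-XMv$. Then $\hat\Pi(H_\mu-z)u=0$ and $\Pi Bv=\Pi M_0u$. It follows that $\hat\Pi(P_j-z)\varphi_ju=\hat\Pi T_ju$, that is,
$$
\varphi_ju=(1-X_jM_j)\varphi_jv+X_jT_ju\qquad(j=0,1).
$$
Applying $\varphi_j$ and summing over $j$ gives $(1-Y)u=(1-Y_1)v$. Applying $\Pi\varphi_jM_j$ and summing gives $\Pi Y_4u=\Pi(Y_3u-Y_2v)$. So, under the condition $\|Y\|<1$ of \cite{MS},
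$$
R^+BR^-=R^+\big(-Y_2+(M_0+Y_3-Y_4)(1-Y)^{-1}(1-Y_1)\big)R^- .
$$
This is the formula of \cite[Theorem 4.1]{MS}, with the sign of $Y$ corrected.
\end{remark}

\begin{remark}[The semibound]
Inequality (4.6) of \cite{MS} is printed as $\re e^{s/h}L_se^{-s/h}\le Ch$, although $L_s$ already contains the weight. We have read it as $\re L_s\le Ch$. The printed form can also be obtained, if $r$ is small in terms of $S$.

Replace $L$ by $\chi L\chi$, where $\chi\in C_0^\infty(\cW_0;[0,1])$ equals $1$ near $\supp\psi_0$. This preserves (ii). As in \eqref{decay}, it changes $L_s\psi_0$ by an exponentially small term, which we put into $\Theta_s$. Let $\tilde s=s+\zeta(x/r)(s-s(0))$, with $\zeta\in C_0^\infty(\{|x|<3\};\R)$ equal to $1$ for $|x|\le2$. Then $e^{s/h}\chi L_s\chi e^{-s/h}=\chi L_{\tilde s}\chi$. We have $\tilde s=s$ for $|x|\ge3r$, and $|\nabla\tilde s|^2\le CS$ with $C$ independent of $r$. On $\{|x|<3r\}$ the lower bound \eqref{near} still holds, and it absorbs $CS$. So \eqref{coer} holds for $\tilde s$, and $\re L_{\tilde s}\le Ch$ follows as before.
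\end{remark}

\end{document}
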